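# Gauge Violation Under Decoherence at All Times and System Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum simulators of lattice gauge theories lose gauge invariance through decoherence at rate $\gamma$ and through unitary errors of strength $\lambda$. Perturbation theory and small-system numerics indicate that the violation grows first as $\gamma t$ and then as $\lambda^2t^2$. We prove a nonperturbative form of this law for any gauge group, dimension, system size and gauge-invariant Hamiltonian. We also show that a weak static term, which vanishes on physical states, ends the ballistic stage. If the Gauss's laws carry independent random detunings of width $W\ge0$, then at every time the probability that $m$ separated laws are all violated is at most $p^m$, with $p\sim\gamma t+\lambda^2t^2/(1+Wt)$. Gauge invariance thus survives until $\min(1/\gamma,W/\lambda^2)$, even if $W$ is far below the couplings of the theory. For the $\mathrm Z_2$ chain, matching lower bounds establish a diffusive–ballistic–diffusive sequence uniformly in system size. Local observables err by at most $p$ times the light-cone volume, up to a logarithm.

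---

Gauge theories are a central target of quantum simulation, with realizations in trapped ions and cold atoms [1–3]. In such devices Gauss's law often has to be engineered, and both control errors and the environment erode it. Halimeh, Kasper and Hauke [4] studied their competition in a $\mathrm Z_2$ chain. They found a diffusive violation $\gamma t$ that turns ballistic, $\lambda^2t^2$, at $t\propto\gamma/\lambda^2$. Their evidence is a short-time expansion and exact diagonalization with four matter sites. It does not control large systems at long times, and ballistic growth, if it persisted, would destroy gauge invariance by $t\sim1/\lambda$.

Here we replace the expansion by an inequality that holds at all times and sizes and controls multi-site violations as well. It applies to the setting of Ref. [4] and, more generally, when each Gauss's law has a static random detuning. Any detuning width $W\gg\lambda$ extends the guaranteed lifetime against unitary errors from $1/\lambda$ to the golden-rule time $W/\lambda^2$.

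Several earlier works are close. Reference [5] extends the perturbative analysis to other symmetries, and Ref. [6] gives rigorous bounds for purely incoherent violation with bosonic matter. Energy penalties give size-independent guarantees, even for exponentially long times, but only when they far exceed the local couplings [7–10]. Random penalty coefficients appear in Ref. [8] as a way to lift degeneracies, with a volume-dependent bound. Randomization in time suppresses violations by dephasing [11,12], whereas our randomness is static. Golden-rule decay of weakly broken conservation laws is the usual expectation [13], but its derivation assumes decaying correlations, which we do not. Our proof starts from Lloyd's observation that a Cauchy average is an evaluation at a complex parameter [14]. Analyticity of this kind also underlies nonlinear Plancherel identities and Denisov's bounds for Schrödinger evolutions [15]. We turn it into a local operator inequality for interacting open systems.

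***Model.—*** Consider a finite-dimensional system with $N$ Gauss's laws, described by commuting operators $D_j\ge0$ whose nonzero eigenvalues are at least $1$. Let $P_j$ project onto $\ker D_j$, and let $Q_j=1-P_j$. For $\mathrm U(1)$ one may take the squared generator, and for a non-Abelian group the rescaled Casimir operator. The choice $D_j=Q_j$ is always available. The state obeys

$$
\dot\rho=-i\Big[H_0+\lambda H_1+\sum_jV_jD_j,\rho\Big]+\sum_\alpha\Big(L_\alpha\rho L_\alpha^\dagger-\tfrac12\{L_\alpha^\dagger L_\alpha,\rho\}\Big).\tag{1}
$$

The Hamiltonian $H_0$ commutes with every $D_j$ and is otherwise arbitrary. The error is a sum $H_1=\sum_xh_x$ of Hermitian terms, and the jump operators are arbitrary. The initial state satisfies every Gauss's law and does not depend on the $V_j$.

The detunings $V_j$ are independent, with Cauchy density $W/[\pi(W^2+V^2)]$. The value $W=0$ means no detuning, as in Ref. [4]. A nonzero center can be absorbed into $H_0$. Since $D_j$ annihilates physical states, the detunings leave the ideal theory unchanged. Brackets $\langle\cdot\rangle_t$ denote the quantum expectation averaged over them.

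We say that an operator *touches* site $j$, written $\sim j$, if it does not commute with $D_j$. A set of sites is *separated* if no $h_x$ or $L_\alpha$ touches two of them. The errors at $j$ are $K_j=\lambda\sum_{x\sim j}h_x$ and $\Lambda_j=\sum_{\alpha\sim j}L_\alpha^\dagger L_\alpha$, with strengths

$$
\Gamma_j=\|P_j\Lambda_jP_j\|,\qquad \nu_j=\|Q_jK_jP_j\|+\tfrac12\|Q_j\Lambda_jP_j\|.
$$

The last term vanishes for Pauli noise and for particle loss. For a set $B$ we write $Q_B=\prod_{j\in B}Q_j$, and likewise for other commuting families.

Our main example is the chain of Ref. [4]. It has hard-core bosons on a ring of even length $N\ge4$, with $n_j=a_j^\dagger a_j$ and

$$
\begin{aligned}
H_0&=\sum_j\big[J_a(a_j^\dagger\tau^z_{j,j+1}a_{j+1}+\text{H.c.})-J_f\tau^x_{j,j+1}\big],\\
G_j&=1-(-1)^j\tau^x_{j-1,j}e^{i\pi n_j}\tau^x_{j,j+1}.
\end{aligned}
$$

Here $D_j=Q_j=G_j/2$, and the gauge violation is $\varepsilon=N^{-1}\sum_j\langle G_j\rangle$. The jump operators are $\sqrt\gamma\,n_j$ and $\sqrt\gamma\,\tau^z_{j,j+1}$. On the link $\ell=(j,k)$, $k=j+1$, the error term is

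$$
\big(c_1a_j^\dagger\tau_\ell^-a_k+c_2a_j^\dagger\tau_\ell^+a_k+\text{H.c.}\big)+\tau^z_\ell(c_3n_j-c_4n_k),
$$

with $\tau^\pm=(\tau^x\pm i\tau^y)/2$ and $(c_1,\dots,c_4)=(0.51,-0.49,0.77,0.21)$. Its $\tau^y$ part is gauge invariant, and we absorb it into $H_0$. The remainder is

$$
u_\ell=\tfrac12(c_1+c_2)\,\tau^x_\ell(a_j^\dagger a_k+\text{H.c.})+\tau^z_\ell(c_3n_j-c_4n_k).\tag{2}
$$

It flips exactly the two Gauss's laws at $j$ and $k$, and $\|u_\ell\|\le0.78$. Hence $\Gamma_j=2\gamma$ and $\nu_j\le\nu:=1.56\lambda$.

***Quench dynamics.—*** Define

$$
\beta_W(t)=\frac{1-e^{-Wt}}W,\qquad \Phi_W(t)=2\int_0^t\beta_W(s)\,ds=\frac{2(Wt-1+e^{-Wt})}{W^2},
$$

with $\beta_0=t$ and $\Phi_0=t^2$. The function $\Phi_W$ is Kubo's line-shape function [16]. It satisfies

$$
\frac{t^2}{1+Wt}\le t\beta_W\le\Phi_W\le\min\Big(t^2,\frac{2t}W\Big)\le\frac{3t^2}{1+Wt}.\tag{3}
$$

All proofs are given in the Appendices.

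**Theorem 1.** *For every separated set $A$, every $W\ge0$ and every $t\ge0$,*

$$
\langle Q_A\rangle_t\le\prod_{j\in A}p_j(t),\qquad p_j(t)=\Gamma_jt+\nu_j^2\,\Phi_W(t).\tag{4}
$$

Neither $H_0$ nor $N$ enters the bound, and the coherent and incoherent parts add without a cross term. For the chain we set $p=2\gamma t+\nu^2\Phi_W$ and obtain

$$
\varepsilon(t)\le2p\le4\gamma t+4.9\,\lambda^2\min(t^2,\,2t/W).
$$

The Cauchy shape is inessential in Eq. (4). Only the $V_j$ with $j\in A$ need to be averaged, since the others can be frozen and absorbed into $H_0$. A density bounded by $b$ times the Cauchy density therefore gives Eq. (4) with $p_j\to bp_j$. For the uniform density on $[-W,W]$, $b=\pi$.

Theorem 1 also controls the supersector projectors $\mathcal P_M$, which select exactly $M$ violations. Suppose the sites split into $\chi$ separated classes and $p_j\le p$. Then, for $M\ge Np$,

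$$
\sum_{M'\ge M}\langle\mathcal P_{M'}\rangle_t\le e^{-Np/\chi}\Big(\frac{eNp}M\Big)^{M/\chi}.\tag{5}
$$

For the chain $\chi=2$. The powers $p$ and $p^2$ for $M=2$ and $4$ are those observed in Ref. [4], and Eq. (5) extends them to every $M$. Taking $M=2Np$ shows that the violation density exceeds $2p$ with probability at most $(e/4)^{Np/\chi}$. In a large system the bound thus holds for a single typical sample of detunings.

We now show that the chain follows this law from below as well. Put

$$
\Omega=|J_a|+|J_f|+\lambda+\gamma,\qquad\theta=\lambda t+\sqrt{\gamma t},\qquad \mu(s)=\frac1N\sum_\ell\langle u_\ell^2\rangle_s .
$$

The positive constants $c,C$ below are independent of $N,t,W,\lambda,\gamma,J_a,J_f$.

**Theorem 2.** *Let the chain start in any half-filled state with all $G_j=0$. Then $\mu(s)\ge0.02$ at all times, and the following hold.*

*(a) For every $W\ge0$ and $\theta\le1$,*

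$$
\Big|\varepsilon(t)-4\gamma t-8\lambda^2\!\int_0^t\!\beta_{2W}(t-s)\,\mu(s)\,ds\Big|\le C\,[\theta+\Omega\beta_W(t)]\,p(t).\tag{6}
$$

*(b) Let $W>0$ and $\kappa=W/(W+\Omega)$. Whenever $\theta\le c\kappa$,*

$$
c\,\kappa^2\,p(t)\le\varepsilon(t)\le2p(t).\tag{7}
$$

For the staggered product state of Ref. [4], $\mu(0)=\frac14(c_1+c_2)^2+\frac12(c_3^2+c_4^2)=0.3186$. Also $|\dot\mu|\le C\Omega$. At $W=0$ and $\Omega t\le1/4$, part (a) therefore gives

$$
\varepsilon(t)=\big(4\gamma t+1.2744\,\lambda^2t^2\big)\big[1+O(\sqrt{\Omega t})\big]
$$

uniformly in $N$. This proves the crossover of Ref. [4] for $\gamma\ll\lambda^2/\Omega$ and locates it at $t\simeq3.14\,\gamma/\lambda^2$.

Part (b) reaches times of order $1/\lambda$ in the interacting chain and reveals a second crossover. At fixed $W/\Omega$, with $\lambda\ll W$ and $\gamma\ll\lambda^2/W$, the violation is bounded above and below by constant multiples of

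$$
\gamma t\quad(t\lesssim\gamma/\lambda^2),\qquad \lambda^2t^2\quad(\gamma/\lambda^2\lesssim t\lesssim1/W),\qquad \lambda^2t/W\quad(1/W\lesssim t\lesssim1/\lambda).
$$

In the opposite regime, $\gamma\gg\lambda^2/W$, decoherence determines the whole relaxation curve. Let $\xi(t)\in\{0,1\}^N$ be the classical process that starts at zero and in which each link flips its two end bits at rate $\gamma$.

**Theorem 3.** *In the chain, for all $N,t,W$, the joint distribution of any $m$ of the $Q_j$ is within total variation distance $m(1+2\gamma t)\nu^2\Phi_W(t)$ of that of the corresponding $\xi_j(t)$. In particular,*

$$
\big|\varepsilon(t)-(1-e^{-4\gamma t})\big|\le2(1+2\gamma t)\,\nu^2\Phi_W(t).\tag{8}
$$

At fixed $\gamma t$ the error is $O(\lambda^2/\gamma W)$. The process $\xi$ relaxes to equal weights on all even sectors. Local equidistribution over gauge sectors thus sets in on the timescale $1/\gamma$, even when $\gamma\ll\lambda$.

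A single qubit shows that the coherent part of Eq. (4) is optimal. Take $H_0=0$, $D=Q$ and $K=\lambda\sigma^x$. At $W=0$ the violation is $\sin^2\lambda t$, which saturates $\lambda^2t^2$ at short times.

Now add the gauge-invariant jump operator $\sqrt{2\eta}\,Q$. At fixed $V$, the expectations $q$ of $Q$ and $m$ of $Q\sigma^x$ obey

$$
\dot q=2\lambda\,\mathrm{Im}\,m,\qquad \dot m=(iV-\eta)m+i\lambda(1-2q).
$$

As $\lambda\to0$ at fixed $\lambda^2t$, the slow eigenvalue gives $q\to\frac12[1-e^{-4\lambda^2t\eta/(\eta^2+V^2)}]$. The Cauchy average of this limit is

$$
\frac{2\lambda^2t}{W+\eta}\,\big[1+O(\lambda^2t/\eta)\big].
$$

For $\eta\ll W$ this attains the constant in $2\lambda^2t/W$. For $\eta=W$ the violation is of order one at $t=W/\lambda^2$, so that lifetime cannot be improved in general.

***Local observables.—*** The same quantity bounds the error of the simulation itself. Consider a $d$-dimensional cubic lattice on which the $D_j$ and all terms of Eq. (1) have bounded range, with boundedly many terms per site. Assume the following:

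- $\|h_x\|\le1$, and each jump operator that touches a site has $\|L_\alpha\|^2\le\gamma$.
- A scale $\Omega\ge\lambda,\gamma$ bounds the terms of $H_0$ and all other $\|L_\alpha\|^2$.
- $P_{\partial x}h_xP_{\partial x}=0$, where $\partial x$ is the set of sites that $h_x$ touches.

The last condition can always be arranged by moving this gauge-invariant part into $H_0$. The *ideal* evolution keeps only $H_0$ and the jump operators that touch no site.

**Theorem 4.** *Let $O$ be local and commute with all $D_j$. If $0<\bar p=\gamma t+\lambda^2\Phi_W(t)\le1$, then*

$$
\big|\langle O\rangle_t-\langle O\rangle_t^{\rm ideal}\big|\le C\|O\|\,\bar p\,\big[1+\Omega t+\ln(1/\bar p)\big]^d,\tag{9}
$$

*where $C$ depends only on $d$, the locality constants and the support of $O$.*

General stability estimates for analog simulators are first order in the error, $O((\lambda+\gamma)t^{d+1})$ [17]. Up to the logarithm, Eq. (9) replaces $\lambda$ by $\lambda^2\min(t,2/W)$.

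***Conclusion.—*** One function, $\gamma t+\lambda^2\Phi_W(t)$, bounds the gauge violation and its multi-site statistics at every time and system size, and it controls the error of local observables. At $W=0$ it makes the diffusive-to-ballistic law rigorous. At $W>0$ the ballistic stage is transient, and unitary errors obey the same bound as incoherent ones of rate $\sim\lambda^2/W$. This needs neither a large energy scale nor any assumption on the spectrum of $H_0$.

Three questions remain open. Our lower bound for the undetuned chain covers only $\Omega t\ll1$, so it does not decide whether the prethermal plateaus of Ref. [4] survive the thermodynamic limit. For $W>0$ and $\gamma\ll\lambda^2/W$, we prove only an upper bound for the chain between $1/\lambda$ and $W/\lambda^2$. Finally, the proof uses $D_j\ge0$ and does not cover sign-indefinite single-body protection terms [8].

---

## Appendix A: Averaging as a projection

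Purify the initial state to a vector $\psi_0$. Let $H_e$ be the full Hamiltonian in Eq. (1) minus $\frac i2\sum_\alpha L_\alpha^\dagger L_\alpha$. For a jump record $\omega=(t_1,\alpha_1;\dots;t_n,\alpha_n)$ with $0<t_1<\dots<t_n<t$, define

$$
\Psi_t(V,\omega)=e^{-iH_e(t-t_n)}L_{\alpha_n}\cdots L_{\alpha_1}e^{-iH_et_1}\psi_0 .
$$

Summing and integrating $|\Psi_t\rangle\langle\Psi_t|$ over records gives the Dyson series of Eq. (1). Thus $\Psi_t$ is a unit vector in the space of square-integrable vector-valued functions of $(V,\omega)$. For operators $T$ on this space, write $\langle T\rangle=\langle\Psi_t,T\Psi_t\rangle$. This agrees with our earlier notation on system operators.

Let $F_j$ average over $V_j$ and multiply by the indicator that $\omega$ contains no jump touching $j$. The $F_j$ are orthogonal projectors. They commute with one another and with all system operators.

**Lemma.** *Let $\mathcal L^\dagger$ be the Heisenberg generator of Eq. (1) at $V=0$. If $O$ commutes with $D_k$ for every $k\notin B$, then*

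$$
\frac d{dt}\langle F_BO\rangle=\Big\langle F_B\Big(\mathcal L^\dagger O-W\sum_{j\in B}\{D_j,O\}-\sum_{\alpha\sim B}L_\alpha^\dagger OL_\alpha\Big)\Big\rangle.\tag{A1}
$$

*The last sum runs once over each jump operator that touches $B$.*

*Proof.* Since $D_j\ge0$, the operator $e^{-iH_es}$ is a contraction for $s\ge0$ when all $\mathrm{Im}\,V_j\le0$. For fixed $\omega$, the vector $\Psi_t$ is therefore entire in each $V_j$ and bounded in the lower half-plane. By the Poisson formula, averaging over $V_j$ sets $V_j=-iW$.

Hence $F_B\Psi_t$ is the trajectory vector with $V_j=-iW$ for $j\in B$ and with all records containing a jump touching $B$ removed. Resum its Dyson series at fixed $V_k$, $k\notin B$. The result obeys Eq. (1) with two changes. For $j\in B$ the detuning term becomes $-W\{D_j,\rho\}$, and the terms $L_\alpha\rho L_\alpha^\dagger$ with $\alpha\sim B$ are absent.

Take the trace against $O$. The remaining detunings drop out because $[D_k,O]=0$. The derivative is then bounded uniformly in $V$, so we may average it. ∎

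We will use the two quantities

$$
q_j=\langle F_jQ_j\rangle,\qquad z_j=1-\langle F_jP_j\rangle .
$$

Equation (A1) gives $\dot q_j=\langle F_j(i[K_j,Q_j]-2WD_j-\frac12\{\Lambda_j,Q_j\})\rangle$. Using $D_j\ge Q_j$, $\Lambda_j\ge0$ and the Cauchy–Schwarz inequality, we get $\dot q_j\le2\nu_j\sqrt{q_j}-2Wq_j$. Since $q_j(0)=0$,

$$
\sqrt{q_j(t)}\le\nu_j\beta_W(t).\tag{A2}
$$

## Appendix B: Proof of Theorem 1

Fix $t$ and $\delta>0$. For $0\le s\le t$, put

$$
\beta=\beta_W(s+\delta),\qquad\tilde\beta=\beta_W(t-s),\qquad w=1+\tilde\beta/\beta .
$$

Then $w\ge1$ and $w(t)=1$. From $\dot\beta_W=1-W\beta_W$ we obtain

$$
\dot w-2W(w-1)=-w/\beta.\tag{B1}
$$

Define the commuting operators

$$
X_j=1-wQ_j,\qquad Y_j=1-F_jX_j=(1-F_j)+wF_jQ_j\ge0 .
$$

Apply Eq. (A1) to $X_B$ with $B\subseteq A$. Terms that touch no site of $B$ contribute nothing. Every other error term or jump operator touches exactly one site of $A$. Therefore

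$$
\frac d{ds}\langle F_BX_B\rangle=-\sum_{j\in B}\langle F_BX_{B\setminus j}\Delta_j\rangle,
$$

where

$$
\Delta_j=\dot wQ_j+iw[K_j,Q_j]-2W(w-1)D_j+\tfrac12\{\Lambda_j,X_j\}.
$$

Because $A$ is separated, $\Delta_j$ commutes with $Y_k$ for all $k\in A\setminus j$. Summing over the expansion $Y_A=\sum_{B\subseteq A}(-1)^{|B|}F_BX_B$ gives

$$
\frac d{ds}\langle Y_A\rangle=\sum_{j\in A}\langle F_j\Delta_jY_{A\setminus j}\rangle.\tag{B2}
$$

Next we bound $\Delta_j$ as an operator. Split a vector as $v=v_0+v_1$, with $v_0=P_jv$ and $v_1=Q_jv$. Then

$$
\tfrac12\langle v,\{\Lambda_j,X_j\}v\rangle=\langle v_0,\Lambda_jv_0\rangle+(2-w)\,\mathrm{Re}\langle v_1,\Lambda_jv_0\rangle-(w-1)\langle v_1,\Lambda_jv_1\rangle .
$$

The last term is nonpositive, and $|2-w|\le w$. With $D_j\ge Q_j$ and Eq. (B1),

$$
\begin{aligned}
\langle v,\Delta_jv\rangle&\le\Gamma_j\|v_0\|^2+w\big(2\nu_j\|v_0\|\|v_1\|-\|v_1\|^2/\beta\big)\\
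&\le(\Gamma_j+w\beta\nu_j^2)\|v_0\|^2 .
\end{aligned}
$$

Thus $F_j\Delta_j\le r_j(s):=\Gamma_j+\nu_j^2(\beta+\tilde\beta)$. Since $Y_{A\setminus j}$ is positive and commutes with $F_j\Delta_j$, Eq. (B2) yields

$$
\frac d{ds}\langle Y_A\rangle\le\sum_{j\in A}r_j\langle Y_{A\setminus j}\rangle .
$$

At $s=0$ we have $Y_j\Psi_0=0$. Induction on $|A|$ gives $\langle Y_A\rangle_s\le\prod_{j\in A}\int_0^sr_j$.

At $s=t$ we have $Y_j=1-F_jP_j\ge Q_j$, and these operators all commute. Moreover $\int_0^tr_j\to p_j(t)$ as $\delta\to0$. This proves Eq. (4). ∎

The case $A=\{j\}$ also gives

$$
\langle Q_j\rangle\le z_j\le p_j.\tag{B3}
$$

To obtain Eq. (5), let $\mathcal M_A=\sum_{j\in A}Q_j$ and $a\ge1$. For a separated class $A$, expand $a^{\mathcal M_A}=\prod_{j\in A}[1+(a-1)Q_j]$ and apply Eq. (4). This gives $\langle a^{\mathcal M_A}\rangle\le e^{|A|(a-1)p}$. Hölder's inequality over the $\chi$ classes bounds the total count $\mathcal M$ by $\langle a^{\mathcal M/\chi}\rangle\le e^{N(a-1)p/\chi}$. Markov's inequality with $a=M/(Np)$ gives Eq. (5).

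## Appendix C: Proof of Theorem 2

Throughout, $p=p(t)$ and $\beta=\beta_W(t)$. Both increase with time, and $p\le C\theta^2$.

*The function $\mu$.* The subspace $n_j+n_k\ge1$ is invariant under $u_\ell$. On it, the second term of Eq. (2) has eigenvalues of modulus $0.77$, $0.21$ or $0.56$, while the first has norm $0.01$. Hence $u_\ell^2\ge(0.2)^2(n_j+n_k)/2$. The dynamics conserves particle number, so $\mu\ge0.02$ at half filling. Since $u_\ell^2$ is local and commutes with every $Q_i$, Eq. (A1) with $B=\emptyset$ gives $|\dot\mu|\le C\Omega$.

*One-site equations.* Let $\phi_j=\langle F_j\,i[K_j,Q_j]\rangle=2\lambda\,\mathrm{Im}\sum_{\ell\ni j}\langle F_jQ_ju_\ell\rangle$. Equation (A1) gives

$$
\dot z_j=2\gamma(1-z_j)+\phi_j,\qquad\dot q_j=-2(W+\gamma)q_j+\phi_j.\tag{C1}
$$

The difference $y_j=z_j-\langle Q_j\rangle=\langle(1-F_j)P_j\rangle$ obeys

$$
\dot y_j=-\langle(1-F_j)\,i[K_j,Q_j]\rangle+2\gamma\langle Q_j\rangle-2\gamma y_j\le2\nu\sqrt{y_jp}+2\gamma p .
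$$

Its supremum $y$ on $[0,t]$ therefore satisfies $y\le2\nu t\sqrt{yp}+2\gamma tp$. It follows that

$$
0\le y_j\le4(\nu^2t^2+\gamma t)\,p\le C\theta^2p.\tag{C2}
$$

*Link coherence.* For $\ell=(j,k)$ take $B=\{j,k\}$ and $m_\ell=\langle F_BQ_Bu_\ell\rangle$. Note that $Q_Bu_\ell=u_\ell P_B$. In Eq. (A1), the $W$ term gives $-2Wm_\ell$. The error on the link $\ell$ itself gives $i\lambda\langle F_B(P_B-Q_B)u_\ell^2\rangle$.

Gauge-invariant terms and the noise retain the left factor $Q_B$. The error on either adjacent link commutes with one of $Q_j,Q_k$ and retains that factor. More distant errors commute with $Q_Bu_\ell$. So all contributions other than the $W$ term and the $P_B$ term have the form $\langle F_BQ_jT\rangle$ or $\langle F_BQ_kT\rangle$, with total norm $\sum\|T\|\le C\Omega$. By Cauchy–Schwarz,

$$
\dot m_\ell=-2Wm_\ell+i\lambda\langle F_BP_Bu_\ell^2\rangle+e_\ell,\qquad|e_\ell|\le C\Omega(\sqrt{q_j}+\sqrt{q_k}).\tag{C3}
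$$

Equations (A2) and (B3) give two further estimates:

$$
\begin{aligned}
&\big|\langle F_BP_Bu_\ell^2\rangle-\langle u_\ell^2\rangle\big|\le z_j+z_k\le2p,\\
&\big|\langle F_jQ_ju_\ell\rangle-m_\ell\big|=\big|\langle F_jQ_ju_\ell(1-F_kP_k)\rangle\big|\le\sqrt{q_jz_k}\le\nu\beta\sqrt p .
\end{aligned}\tag{C4}
$$

*Part (a).* Solving Eq. (C3) gives, for $s\le t$,

$$
\mathrm{Im}\,m_\ell(s)=\lambda\int_0^se^{-2W(s-s')}\langle u_\ell^2\rangle_{s'}\,ds'+O(\lambda\beta p+\lambda\Omega\beta^2).
$$

Insert this into Eq. (C1), using Eq. (C4), and integrate:

$$
z_j(t)=2\gamma t+2\lambda^2\sum_{\ell\ni j}\int_0^t\beta_{2W}(t-s)\langle u_\ell^2\rangle_s\,ds+O\big(\gamma tp+\lambda^2t\beta\,[p+\sqrt p+\Omega\beta]\big).
$$

By Eq. (3), $\lambda^2t\beta\le p$. Each link has two ends, and $\varepsilon=\frac2N\sum_j(z_j-y_j)$. Together with Eq. (C2), this proves Eq. (6).

*Part (b).* Let $\bar q=N^{-1}\sum_jq_j$ and $\zeta=\bar q(t)+2W\int_0^t\bar q$. Integrate Eq. (C3) over $[0,t]$ without an integrating factor. Use $|m_\ell|\le\sqrt{q_j}$ and Eq. (C4), and average over links. Concavity of the square root gives

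$$
\lambda t\,(0.02-2p)\le\sqrt{\bar q(t)}+C(W+\Omega)\int_0^t\sqrt{\bar q}\;\le\;\sqrt\zeta\,\big(1+C\sqrt{Wt}/\kappa\big).
$$

For $\theta$ below a small constant, $p\le0.005$. By Eq. (3), it then follows that $\zeta\ge c\kappa^2\lambda^2\Phi_W(t)$.

Equation (C1) gives $N^{-1}\sum_jz_j\ge2\gamma t(1-p)+\zeta$. With Eq. (C2),

$$
\varepsilon/2\ge(c\kappa^2-C\theta^2)\,p .
$$

This is the lower bound in Eq. (7) once $\theta/\kappa$ is below a small constant. The upper bound is Theorem 1. ∎

## Appendix D: Proof of Theorem 3

The noise of the chain is an average over unitary kicks at Poisson times. These are $\tau^z_\ell$ at rate $\gamma$ and $e^{i\pi n_j}$ at rate $\gamma/4$. Let $k_j$ count the kicks on the two links at $j$, and realize the classical process as $\xi_j=k_j\bmod2$.

Fix the kick history and all detunings except $V_j$. Let $\varphi(s)$ be the evolution of $\psi_0$ with $K_j$ and $V_j$ omitted. It does not depend on $V_j$, and $Q_j\varphi=\xi_j\varphi$.

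Consider an interval of length $\tau$ on which $\xi_j=0$. Let $\psi$ be the true evolution started from $\varphi$ at the beginning of this interval. As in Appendix A, its average $\hat\psi$ over $V_j$ is the evolution with $V_j=-iW$. Hence $\|\hat\psi\|\le1$ and $\|Q_j\hat\psi\|\le\nu\beta_W(s)$, with $s$ measured from the start of the interval. Since $P_jK_jP_j=0$,

$$
\Big|\frac d{ds}\langle\varphi,\hat\psi\rangle\Big|=|\langle\varphi,K_jQ_j\hat\psi\rangle|\le\nu^2\beta_W(s).
$$

At the end of the interval, therefore,

$$
\mathbb E_{V_j}\|\psi-\varphi\|^2=2-2\,\mathrm{Re}\langle\varphi,\hat\psi\rangle\le\nu^2\Phi_W(\tau).
$$

If instead $\xi_j=1$, write $V_jQ_j=V_j-V_jP_j$. The same estimate holds up to a global phase, with $P_j\leftrightarrow Q_j$ and $V_j\to-V_j$.

The kicks at $j$ divide $[0,t]$ into $k_j+1$ intervals of lengths $\tau_i$. The true evolution is unitary, so a telescoping sum and Minkowski's inequality apply. They bound the mean-square distance of the true state from $\varphi(t)$, up to a phase, by

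$$
\nu^2\Big(\sum_i\sqrt{\Phi_W(\tau_i)}\Big)^2\le(k_j+1)\,\nu^2\Phi_W(t).
$$

Here we used that $\Phi_W$ is convex with $\Phi_W(0)=0$, and hence superadditive. This quantity bounds the probability that measuring $Q_j$ gives a result other than $\xi_j$.

Now average over the kicks, using $\mathbb E\,k_j=2\gamma t$, and take a union bound over the $m$ sites. Finally, $\Pr[\xi_j=1]=\frac12(1-e^{-4\gamma t})$, which gives Eq. (8). ∎

## Appendix E: Proof of Theorem 4

We use the Lieb–Robinson bound for Lindblad dynamics [18]. Suppose a possibly time-dependent generator has terms of bounded range and norm $O(\Omega)$, boundedly many per site. Let $O(s)$ be the Heisenberg evolution of $O$ over an interval of length $s$. Then any term $\mathcal K$ at distance $r$ from $O$ satisfies $\|\mathcal K^\dagger O(s)\|\le C\|\mathcal K\|\|O\|e^{C\Omega s-cr}$.

Pass to the interaction picture of $\sum_jV_jD_j$. This leaves $O$ and all norms unchanged. Because the $D_j$ commute, it enlarges supports by only a bounded amount. The bound thus holds uniformly in $V$.

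Delete all errors and gauge-breaking jumps farther than $R$ from $O$. By Duhamel's formula, $\langle O\rangle_t$ changes by at most $C\|O\|(\lambda+\gamma)t\,e^{C\Omega t-cR}$. For $R=C'[1+\Omega t+\ln(1/\bar p)]$ with $C'$ large enough, this is at most $C\|O\|\bar p$.

In the truncated model, let $B$ be the set of touched sites, so that $|B|\le CR^d$. We have $\Gamma_j\le C\gamma$ and $\nu_j\le C(\lambda+\gamma)$. Since $\gamma t\le1$, it follows that $p_j\le C\bar p$.

Let $O_s$ be the ideal Heisenberg evolution of $O$ over the time $t-s$. It commutes with every $D_j$, and $\|O_s\|\le\|O\|$. Apply Eq. (A1) to $P_BO_s$. The ideal generator cancels $\partial_sO_s$, and the $W$ term vanishes because $D_jP_B=0$. With $\Lambda=\sum_{\alpha\sim B}L_\alpha^\dagger L_\alpha$, what remains is

$$
\frac d{ds}\langle F_BP_BO_s\rangle=\Big\langle F_B\Big(i\lambda[H_1,P_BO_s]-\tfrac12\{\Lambda,P_BO_s\}\Big)\Big\rangle .
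$$

The condition $P_{\partial x}h_xP_{\partial x}=0$ implies $P_Bh_x=P_Bh_x(1-P_{\partial x})$. By Eq. (A2),

$$
\|P_Bh_xF_B\Psi_s\|\le\Big(\sum_{j\in\partial x}q_j\Big)^{1/2}\le C(\lambda+\gamma)\beta_W(s).
$$

The derivative is therefore at most $C\|O\|R^d[\lambda(\lambda+\gamma)\beta_W(s)+\gamma]$ in modulus. Its integral over $[0,t]$ is at most $C\|O\|R^d\bar p$.

At $s=0$, the quantity $\langle F_BP_BO_s\rangle$ equals $\langle O\rangle_t^{\rm ideal}$. At $s=t$, it differs from the truncated model's $\langle O\rangle_t$ by at most $\|O\|\sum_{j\in B}z_j\le C\|O\|R^d\bar p$, by Eq. (B3). Adding the three errors proves Eq. (9). ∎
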